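\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\re}[1]{\textup{\textbf{(\ref{#1})}}}
\newenvironment{stm}[1]{\par\addvspace{8pt}\refstepcounter{equation}%
\noindent\textbf{(\theequation) #1.}\ \itshape\ignorespaces}{\par\addvspace{8pt}}
\newenvironment{pf}[1][]{\par\addvspace{8pt}\noindent\emph{Proof}#1.\ \ignorespaces}%
{\hfill$\Box$\par\addvspace{8pt}}
\newcommand{\C}{\mathbb C}\newcommand{\Q}{\mathbb Q}\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathcal B}\newcommand{\M}{\mathcal M}\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}\newcommand{\cO}{\mathcal O}\newcommand{\cP}{\mathcal P}
\newcommand{\bE}{\mathbf E}\newcommand{\bL}{\mathbf L}\newcommand{\bQ}{\mathbf Q}
\newcommand{\al}{\alpha}\newcommand{\be}{\beta}\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}\newcommand{\la}{\lambda}\newcommand{\vt}{\vartheta}
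\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\End}{End}\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Pic}{Pic}\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator*{\Coeff}{Coeff}\DeclareMathOperator*{\Res}{Res}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\LARGE\bf The equivariant cohomology ring\smallskip\\
of the moduli of rank 2 Higgs bundles}

\bigskip\bigskip

\noindent Let $C$ be a smooth complex projective curve of genus $g$, and let $\cL$ be a line bundle on it. The group $T=\C^\times$ acts on the moduli stack of semistable rank 2 Higgs bundles $(E,\phi)$, where $\phi\in H^0(\End E\otimes\cL)$, by scaling $\phi$. This paper gives a presentation in closed form of the $T$-equivariant cohomology ring of this stack. The ordinary cohomology ring is obtained from it by setting the equivariant parameter $u$ to zero.

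The starting point is a theorem of Hausel and Thaddeus \cite{ht}. For odd degree and $\cL=K_C(np)$ with $n\ge0$, they found all the relations between the universal classes $\al,\be,\psi_j$ in ordinary rational cohomology. When the determinant is fixed, these classes generate the part of the ring invariant under the group $\Sigma$ of 2-torsion line bundles. Their relations are built from explicit polynomials $\rho^c_{r,s,t}$. They posed the problem of finding a closed formula or generating function for equivariant extensions of these polynomials.

We solve this problem, and remove the restrictions of their theorem. Theorem \re{main} gives a $\Q[u]$-basis of the ideal of equivariant relations, each member of which is a single coefficient of an explicit power series. The degree may be odd or even, $\cL$ may be any line bundle, and the bundles may have parabolic structure at any number of points. In particular the moduli stack is allowed to be singular. Theorem \re{variant} gives all products involving the classes not fixed by $\Sigma$, so the two theorems together describe the whole ring. The requested generating function is \re{extension}. When the determinant is not fixed, Theorem \re{integral} gives a complete set of relations over the integers.

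The idea is short. A destabilizing subbundle $L\subset E$ of a semistable Higgs bundle is not preserved by $\phi$. The map $L\to(E/L)\otimes\cL$ is therefore nonzero, and its zeroes give a point of a symmetric product of $C$. So any relation on the symmetric product can be pushed forward to a relation on the moduli stack, and it turns out that all relations arise in this way. Macdonald's relations on a symmetric product have one factor for each handle of $C$. The push-forward can be computed handle by handle, and this is the source of the closed formula. The method is modelled on Kirwan's proof of the Mumford conjecture \cite{kir}.

The paper is arranged as follows. Section \ref{prelim} collects the known results that are used, and \S\ref{state} states the main ones. Section \ref{symmetric} chooses a basis for the cohomology of symmetric products. The push-forward is defined in \S\ref{push} and computed in \S\ref{compute}. In \S\ref{complete} the resulting relations are shown to be complete, and \S\ref{sigma} deals with the classes not fixed by $\Sigma$. Section \ref{rho} returns to the $\rho$-classes; it extends them equivariantly and finds their counterparts in even degree. Integer coefficients are treated in \S\ref{integer}, and related work is discussed in \S\ref{tie}.

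\emph{Notation and conventions.} Coefficients are rational except where stated. We write $\sigma\in H^2(C)$ for the class of a point and $e_1,\dots,e_{2g}$ for a symplectic basis of $H^1(C;\Z)$, so that $e_je_{j+g}=\sigma$. The $m$th symmetric product is $C_m$; it is empty if $m<0$. Boldface letters denote universal bundles, $\pr$ is the projection along $C$, and $H^*(BT)=\Q[u]$. Rational functions of $z$ and their powers are expanded in Laurent series in $1/z$, and $\Res_z$ is the coefficient of $z^{-1}$. Any genus $g\ge0$ is allowed.

\section{Preliminaries and review}\label{prelim}

Fix an integer $d$, a line bundle $\cL$ of degree $\ell$, distinct points $p_1,\dots,p_N\in C$, and rational weights $0<w_i<1$. A reader interested only in the case $N=0$ may delete every $S$, $w_i$ and $\la_i$ below. By a \emph{bundle} we mean a rank 2 vector bundle $E$ of degree $d$, with a line $E_i\subset E|_{p_i}$ for each $i$. A \emph{Higgs field} is a section $\phi$ of $\End E\otimes\cL$ such that $\phi(p_i)$ kills $E_i$ and has image in $E_i\otimes\cL$.

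A \emph{type} is a pair $\tau=(\de,S)$ with $\de\equiv d \pmod 2$ and $S\subset\{1,\dots,N\}$. We also write $S$ for the divisor $\sum_{i\in S}p_i$. Put
\[
\hgt\tau=\de+\sum_{i\in S}w_i-\sum_{i\notin S}w_i,\qquad
c_\tau=g-1+\de+|S|,\qquad m_\tau=\ell-\de-|S|.
\]
Call $\tau$ \emph{positive} if its \emph{height} $\hgt\tau$ is positive; then $c_\tau\ge g$. A line subbundle $L\subset E$ has type $(2\deg L-d,\{i: L|_{p_i}=E_i\})$. A Higgs bundle is \emph{semistable} if all $\phi$-invariant line subbundles have height $\le0$, and \emph{stable} if they have height $<0$.

Let $\B'$ be the stack of all bundles and $\cH$ the stack of semistable Higgs bundles. Fix a line bundle $\Xi$ of degree $d$. Let $\B$ and $\M$ be the corresponding stacks in which an isomorphism $\Lambda^2E\cong\Xi$ is given and $\operatorname{tr}\phi=0$. If every semistable point is stable, $\M$ has the same rational cohomology as its moduli space. We work with $\B$ and $\M$ until \S\ref{integer}.

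Define classes on $\B$ by
\[
c_2(\End\bE)=2\al\sigma-\be+4\sum_{j=1}^{2g}\psi_je_j,\qquad
\la_i=c_1\big(\bE_i^{-1}\otimes(\bE|_{p_i}/\bE_i)\big).
\]
For $1\le j\le g$ put $\ga_j=-2\psi_j\psi_{j+g}$, and let $\ga=\sum_j\ga_j$. The classes $\al,\be,\ga$ are normalized as in \cite{ht}.

Two distinct line subbundles $L,L'$ of types $\tau,\tau'$ give a nonzero map $L'\to E/L$ vanishing on $S\cap S'$. Hence $\de+\de'\le-2|S\cap S'|$, and so
\begin{equation}\label{heights}
\hgt\tau+\hgt\tau'\le0.
\end{equation}
In particular $E$ has at most one line subbundle of positive height. Let $\B_\tau$ be the locus where it exists and has type $\tau$, and let $\B^{ss}$ be the locus where there is none.

For positive $\tau$, let $Z_\tau$ be the stack of pairs of line bundles $(L,Q)$ with $LQ\cong\Xi$ and $\deg L-\deg Q=\de$. It maps to $\B_\tau$ by $E=L\oplus Q$, with $E_i=L|_{p_i}$ for $i\in S$ and $E_i=Q|_{p_i}$ otherwise. Write
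\[
c_1(\bL^{-1}\bQ)=-\de\sigma+z+\sum_j\xi_je_j,\qquad
\theta_j=\xi_j\xi_{j+g},\qquad \theta=\sum_{j=1}^g\theta_j .
\]
Then $H^*(Z_\tau)=\Lambda(\xi)[z]$. Since $c_2(\End\bE)=-c_1(\bL^{-1}\bQ)^2$ on $Z_\tau\times C$, the restrictions to $Z_\tau$ are
\begin{equation}\label{restr}
\al=\de z+\theta,\quad \be=z^2,\quad \psi_j=-\tfrac12z\xi_j,\quad
\la_i=\begin{cases}z&i\in S,\\-z&i\notin S.\end{cases}
\end{equation}

The first result we need is due to Atiyah and Bott \cite{ab}, and to Nitsure \cite{nitpar} in the parabolic case.

\begin{stm}{Theorem}\label{AB}
The ring $H^*(\B)$ is
\[A=\Lambda(\psi_1,\dots,\psi_{2g})\otimes\Q[\al,\be,\la_1,\dots,\la_N]/(\la_i^2-\be).\]
Each $\B_\tau$ is a smooth locally closed substack of codimension $c_\tau$, with normal space $H^1(L^{-1}Q(-S))$, and $Z_\tau\to\B_\tau$ is an isomorphism on cohomology.
\end{stm}

If a family of line bundles on $C$ has first Chern class $n\sigma+\zeta_0+\sum\zeta_je_j$, then by Grothendieck--Riemann--Roch its derived direct image has formal Euler class
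\begin{equation}\label{grr}
\zeta_0^{\,n+1-g}\exp\Big(-\sum_{j=1}^g\zeta_j\zeta_{j+g}/\zeta_0\Big).
\end{equation}
So the normal bundle of $\B_\tau$ has Euler class $e_\tau=z^{c_\tau-g}\prod_j(z+\theta_j)$.

Next, there are moduli spaces \cite{nit,simp,yok}.

\begin{stm}{Theorem}\label{moduli}
Semistable Higgs bundles, up to S-equivalence, have a quasi-projective coarse moduli space. The stable ones form an open subset, which is smooth if $\ell$ is sufficiently large.
\end{stm}

Singularities will be handled by Braden's theorem on hyperbolic localization. The following is \cite[Theorem 1 and (1)]{bra}, applied to the constant sheaf of $Y$ with the action reversed, after taking global sections.

\begin{stm}{Theorem}\label{braden}
Let $T$ act on a smooth quasi-projective variety, let $F$ be a component of the fixed-point set, and let $Y$ be a closed invariant subvariety. Let $Y^+$ and $Y^-$ be the sets of $y\in Y$ for which $t\cdot y$ has a limit in $F$ as $t\to0$ and $t\to\infty$ respectively. Suppose $Y^+$ is closed. Then the restriction
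\[H^*(Y,Y\setminus Y^+)\to H^*(Y^-,Y^-\setminus F)\]
is an isomorphism, with coefficients in $\Z$ or in any field.
\end{stm}

\section{Statement of the main result}\label{state}

For an integer $\de$, define a power series over $\Q[\al,\be,\ga]$ by
\[
G_\de(x)=(1-\be x^2)^{\de/2-1}\exp\Big(\al x+(\al\be+2\ga)\sum_{k\ge1}\frac{\be^{k-1}x^{2k+1}}{2k+1}\Big).
\]
An \emph{index} is a triple $\nu=(a,P,J)$. Here $a\ge0$ is an integer, $P\subset\{1,\dots,2g\}$ contains no pair $\{j,j+g\}$, and $J\subset\{1,\dots,g\}$ contains no $j$ for which $j$ or $j+g$ lies in $P$. Its \emph{weight} is $|\nu|=a+|P|+2|J|$. Writing $\psi_P=\prod_{j\in P}\psi_j$, put
\begin{equation}\label{R}
R_{\tau,\nu}=\psi_P\Coeff_{x^{c_\tau+a-|P|}}\;G_\de(x)\,(1+ux)^a\prod_{i\in S}(1+\la_ix)\prod_{j\in J}(u+\be x+2\ga_jx^2).
\end{equation}

\begin{stm}{Theorem}\label{main}
The natural map $A[u]\to H^*_T(\M)$ has image $H^*_T(\M)^\Sigma$. Its kernel is the free $\Q[u]$-module with basis
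\[\{R_{\tau,\nu}\;:\;\tau\text{ positive},\ |\nu|>m_\tau\}.\]
Moreover $H^*_T(\M)$ is free over $\Q[u]$, and $H^*(\M)=H^*_T(\M)/(u)$. Setting $u=0$ in the basis above gives a basis of the kernel of $A\to H^*(\M)$.
\end{stm}

For comparison with \cite{ht}, here is the case $N=0$ arranged according to the action of $\Gamma=\mathrm{Sp}(2g,\Z)$. Let $\Lambda^k_0(\psi)$ be the primitive part of $\Lambda^k(\psi)$. Let $I^g_\ell\subset\Q[\al,\be,\ga,u]$ be the ideal generated by $\ga^{g+1}$ and the polynomials
\begin{equation}\label{Rsym}
\Coeff_{x^{g-1+\de+a}}\;G_\de(x)\,(1+ux)^a\sum_{i=0}^s\binom{g-i}{s-i}(u+\be x)^{s-i}\frac{(2\ga x^2)^i}{i!},
\end{equation}
where $\de>0$, $\de\equiv d\pmod2$, $a\ge0$, $0\le s\le g$, and $\de+a+2s>\ell$.

\begin{stm}{Corollary}\label{gamma}
If $N=0$, then
\[H^*_T(\M)^\Sigma=\bigoplus_{k=0}^g\Lambda^k_0(\psi)\otimes\Q[\al,\be,\ga,u]/I^{g-k}_{\ell-k}.\]
\end{stm}

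For example, take $g=\ell=2$ and $d$ odd. Then $(\de,a,s)=(1,0,1)$ gives $2\al\be+2\ga+u(\al^2+\be)$, which extends the lowest relation $\rho^2_{1,1,0}$ of \cite{ht}.

It remains to describe the classes not fixed by $\Sigma$. For positive $\tau$, let
\[\bar F_\tau=\{(L,D)\in\Jac^{(d+\de)/2}C\times C_{m_\tau}\;:\;L^{-2}\,\Xi\,\cL(-S)\cong\cO(D)\}.\]
This is a Galois cover of $C_{m_\tau}$ with group $\Sigma$. Let $V_\tau\subset H^*(\bar F_\tau)$ be the sum of the nontrivial isotypic components. Define $\iota:V_{(\de,S)}\to V_{(\de+2,S)}$ by pulling back along
\[\bar F_{(\de+2,S)}\times C\to\bar F_{(\de,S)},\qquad (L,D,p)\mapsto(L(-p),D+2p),\]
and integrating over $C$. The space $V_\tau$ lies in degree $m_\tau$. It is written out in \re{local}, together with $\iota$ and the cup product.

\begin{stm}{Theorem}\label{variant}
There are linear maps $V_\tau\to H_T^{2c_\tau+m_\tau}(\M)$, written $\omega\mapsto[\omega]$, which give an isomorphism
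\[H^*_T(\M)\cong H^*_T(\M)^\Sigma\oplus\bigoplus_\tau V_\tau[u].\]
For $\omega\in V_\tau$,
\[
\al[\omega]=-\de u[\omega]+2[\iota\omega],\qquad \be[\omega]=u^2[\omega],\qquad\psi_j[\omega]=0,
\]
and $\la_i[\omega]$ equals $-u[\omega]$ for $i\in S$ and $u[\omega]$ for $i\notin S$. For $\omega'\in V_{\tau'}$, the product $[\omega][\omega']$ is zero if $S\ne S'$, and otherwise
\[
[\omega][\omega']=(-u)^{(c_\tau+c_{\tau'})/2}\sum_{\substack{k,k'\ge0\\ \de+2k=\de'+2k'}}\frac{[\iota^k\omega\cup\iota^{k'}\omega']}{k!\,k'!}.
\]
\end{stm}

The cup products on the right have top degree, and the bracket is extended to such classes as follows. With $m=m_\tau$, the group $H^{2m}(\bar F_\tau)$ is spanned by the pull-back $\eta^m$ of the class of a point of $C_m$, together with $V_\tau$ if $m=0$. We set
\begin{equation}\label{point}
[\eta^m]=2^{1-\de-|S|}R_{\tau,(m,\emptyset,\emptyset)}.
\end{equation}
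Note that $V_\tau=0$ if $g=0$, while $c_\tau\ge g$. So in ordinary cohomology all products $[\omega][\omega']$ vanish.

\section{Symmetric products of a curve}\label{symmetric}

Write the class of the universal divisor in $C_m\times C$ as $m\sigma+\eta+\sum\xi_je_j$, and again put $\theta_j=\xi_j\xi_{j+g}$. Macdonald \cite{mac} proved that $H^*(C_m;\Z)$ is torsion-free and that $\eta$ and the $\xi_j$ generate the rational cohomology. He also showed that $\eta^{m-|J|}\prod_{j\in J}\theta_j$ integrates to 1, and that monomials which are not of this form up to sign integrate to 0. Equivalently,
\begin{equation}\label{integrate}
\int_{C_m}f=\Coeff_{\eta^m\theta_1\cdots\theta_g}\;f\prod_{j=1}^g(\eta+\theta_j).
\end{equation}
For an index $\nu$, put
\[\mu_\nu=\eta^a\,\xi_P\prod_{j\in J}(\eta-\theta_j).\]
This is $\eta^a$ times one factor for each $j\le g$, chosen from $1$, $\xi_j$, $\xi_{j+g}$ and $\eta-\theta_j$. So the $\mu_\nu$ form a $\Z$-basis of $\Lambda(\xi)[\eta]$. The next lemma is a sharpened form of Macdonald's presentation.

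\begin{stm}{Lemma}\label{basis}
The $\mu_\nu$ with $|\nu|>m$ vanish on $C_m$, and the others form a basis of $H^*(C_m;\Z)$.
\end{stm}

\begin{pf}
For fixed $j$, let $(f,f')$ be the coefficient of $\theta_j$ in $(\eta+\theta_j)ff'$. The only nonzero pairings among the four possible factors are
\[(1,1)=1,\qquad(\xi_j,\xi_{j+g})=-(\xi_{j+g},\xi_j)=\eta,\qquad(\eta-\theta_j,\eta-\theta_j)=-\eta^2.\]
By \re{integrate}, therefore, $\int\mu_\nu\mu_{\nu'}=\pm1$ when $J'=J$, $P'$ is obtained from $P$ by exchanging each $j$ with $j+g$, and $a'=m-|\nu|$. Otherwise the integral is zero. So the $\mu_\nu$ of weight $>m$ pair to zero with everything, and vanish by Poincar\'e duality. The others span the rational cohomology and have a unimodular intersection matrix, so they are an integral basis.
\end{pf}

Each character $\kappa\ne1$ of $\Sigma$ defines a local system of rank one on the Jacobian. Its pull-back $\Q_\kappa$ to $C$ is nontrivial, with square $\Q$. Thus the only cohomology of $\Q_\kappa$ is $W_\kappa=H^1(C,\Q_\kappa)$, which has dimension $2g-2$ and carries a skew cup product pairing. The first sentence of the next lemma is due to Hitchin \cite{hit}.

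\begin{stm}{Lemma}\label{local}
Let $m=m_\tau\ge0$. Then $H^*(\bar F_\tau)=H^*(C_m)\oplus V_\tau$, and the $\kappa$-part of $V_\tau$ is the space of alternating tensors in $W_\kappa^{\otimes m}$, placed in degree $m$. The identifications can be chosen so that $\iota$ contracts the last two factors. If $m>0$, then $\omega\cup\omega'$ is zero for distinct characters, and is $\frac1{m!}\big(\int_{C^m}\omega\omega'\big)\eta^m$ for equal characters. If $m=0$, the product is that of functions on the $\Sigma$-torsor $\bar F_\tau$.
\end{stm}

\begin{pf}
The $\kappa$-part is the cohomology of a local system on $C_m$ whose pull-back to $C^m$ is $\Q_\kappa^{\boxtimes m}$. The first sentence follows from the K\"unneth formula, by taking invariants under the symmetric group. The statements about products follow at once.

The identification with $\Q_\kappa^{\boxtimes m}$, taken to respect the trivialization of the square, is unique up to sign. On the diagonal of the last two factors, $\Q_\kappa^{\boxtimes m}$ restricts to $\Q_\kappa^{\boxtimes(m-2)}\boxtimes\Q$. So $\iota$ is the contraction up to sign. For each $S$ and $\kappa$ the signs can be removed one at a time, starting from the smallest $m$.
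\end{pf}

\section{Classes pushed forward from line subsheaves}\label{push}

Fix a positive type $\tau$. Let $\cP_\tau$ be the stack of nonzero sheaf maps $v:L\to E$, where $E\in\B$, $L$ is a line bundle of degree $(d+\de)/2$, and $v(p_i)\in E_i$ for $i\in S$. Setting $Q=\Lambda^2E\otimes L^{-1}$ gives a map $\cP_\tau\to Z_\tau$, by which we regard classes on $Z_\tau$ as classes on $\cP_\tau$.

Suppose $v$ vanishes on the divisor $D'$, and its saturation has type $\tau'$. Then $\de'=\de+2\deg D'$, and $S\setminus S'\subset D'$. As $0<w_i<1$, it follows that $\hgt\tau'\ge\hgt\tau$, with equality only if $\tau'=\tau$. Order the positive types so that the height is non-decreasing, and let $\B_{\le\tau}$ and $\B_{<\tau}$ be the unions of $\B^{ss}$ with the strata indicated. Then the image of $\cP_\tau$ consists of $\B_\tau$ and some later strata. The map $\cP_\tau\to\B$ is proper, as the next paragraph shows. Hence $\B_{\le\tau}$ is open, and $\B_\tau$ is closed in it.

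Let $\bE_S\subset\bE$ be the sheaf of sections whose value at $p_i$ lies in $\bE_i$ for $i\in S$. Let $\mathbf P$ be a Poincar\'e bundle on $\Jac C\times C$, of degree $(d+\de)/2$ on $C$ and normalized at a point of $C$. The complex
\[K_\tau=R\pr_*(\mathbf P^{-1}\otimes\bE_S)\]
on $\B\times\Jac C$ has rank $1-g-c_\tau$. Over any open substack of $\B$ of finite type, it has a resolution $K^0\to K^1$ by vector bundles. There $\cP_\tau$ is the zero locus of the induced section of $K^1(1)$ on the projective bundle $\mathbb PK^0$, and $\bL=\mathbf P(-1)$.

For any stack $X$ of finite type mapping to $\B$, define
\[\pi_\tau:H^*(X\times_\B\cP_\tau)\to H^{*+2c_\tau}(X)\]
by multiplying by the localized Euler class of $K^1(1)$ and integrating along $\mathbb PK^0\to\B$. This is the usual refined Gysin map (compare \cite[\S14.1]{ful}), and it does not depend on the resolution. It commutes with pull-back in $X$, and it takes values in cohomology with supports in the image of $X\times_\B\cP_\tau$. It is also defined for $X=\B$, because $c_\tau\to\infty$ and so $H^i(\B)=H^i(\B_{\le\tau})$ for large $\tau$. If $f\in H^*(Z_\tau)$ and $h=c_1\cO(1)$, the projective bundle formula gives
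\begin{equation}\label{segre}
\pi_\tau(f)=\int_{\Jac C}\Res_h\frac{f}{e(K_\tau(1))},\qquad
\frac1{e(K_\tau(1))}=\sum_{i\ge0}c_i(-K_\tau)\,h^{g-1+c_\tau-i}.
\end{equation}

\begin{stm}{Lemma}\label{fibre}
Let $\tau'$ be positive and $k=(\de'-\de)/2$. The fibre of $\cP_\tau$ over $(L',Q')\in Z_{\tau'}$ consists of the inclusions $L'(-D')\to L'$, where $D'\in C_k$ contains $S\setminus S'$. If $S'=S$ and $X\to\B$ factors through $Z_{\tau'}$, then
\[\pi_\tau(f)=\int_{C_k}f\,e(\mathbf N),\]
where $\mathbf N$ is the bundle of rank $c_\tau+k$ with fibre $H^1(L'^{-1}Q'(D'-S))$. In particular $\pi_\tau(f)=e_\tau f$ if $\tau'=\tau$.
\end{stm}

\begin{pf}
By \re{heights}, $v$ factors through $L'$, which gives the first statement. If $S'=S$, then $\bE_S=\bL'\oplus\bQ'(-S)$, and $K_\tau$ splits accordingly. The first summand cuts out $C_k$, which is smooth of the expected dimension. The second is a vector bundle placed in degree 1, since $L^{-1}Q'(-S)$ has negative degree. It multiplies the localized Euler class by $e(\mathbf N)$.
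\end{pf}

Now we bring in the Higgs field. Let $F_\tau$ be the stack of triples $(L,Q,s)$ with $(L,Q)\in Z_\tau$ and $0\ne s\in H^0(L^{-1}Q\cL(-S))$, and let $T$ scale $s$. It maps to $\M$ by taking $s$ as a Higgs field on $L\oplus Q$. The result is stable, since $Q$ is the only invariant line subbundle. The divisor of $s$ defines a map $F_\tau\to\bar F_\tau$. The line bundle $\bL^{-1}\bQ\cL(-S)$, twisted by the standard character of $T$, is that of the universal divisor. Hence
\begin{equation}\label{eta}
H^*_T(F_\tau)=H^*(\bar F_\tau)[u],\qquad z=\eta-u,
\end{equation}
and the two meanings of $\xi_j$ agree. Accordingly we regard $\mu_\nu$ as an element of $H^*(Z_\tau)[u]$ by putting $\eta=z+u$.

At a point of $\M\times_\B\cP_\tau$, consider $s=v\wedge\phi v$. This is a section of $L^{-1}Q\cL$ which vanishes on $S$. It is not zero, since the saturation of $L$ has positive height and so is not invariant. We obtain a $T$-equivariant map $q:\M\times_\B\cP_\tau\to F_\tau$ over $Z_\tau$. In particular $\M$ meets only the finitely many $\B_\tau$ with $m_\tau\ge0$, and so is of finite type. Define
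\[\Psi_\tau=\pi_\tau q^*:H^*_T(F_\tau)\to H^{*+2c_\tau}_T(\M).\]
Since $\pi_\tau$ commutes with pull-back,
\begin{equation}\label{key}
\pi_\tau(f)|_\M=\Psi_\tau(f|_{F_\tau})\qquad\text{for all }f\in H^*(Z_\tau)[u].
\end{equation}
By \re{basis}, this already shows that $\pi_\tau(\mu_\nu)$ is a relation whenever $|\nu|>m_\tau$.

\section{Computation of the push-forward}\label{compute}

In $A[\be^{-1}]$ put $\vt_j=-2\ga_j/\be$ and $\vt=\sum_j\vt_j$, and let
\[\Omega_\de=(z^2-\be)^{\de/2-1}\exp\Big((\al-\vt)\sum_{k\ge0}\frac{\be^k}{(2k+1)z^{2k+1}}\Big).\]
Then $\Omega_\de\,e^{\vt/z}=z^{\de-2}G_\de(1/z)$. Also $e^{-\vt/z}=\prod_j(1-\vt_j/z)$. Multiplication by $1-\vt_j/z$ fixes $\psi_j$ and $\psi_{j+g}$, takes $z+\vt_j$ to $z$, and takes $\be+u(z+\vt_j)$ to $uz+\be+2\ga_j/z$. So, with $x=1/z$, the definition \re{R} becomes
\begin{equation}\label{Rres}
R_{\tau,\nu}=\psi_P\Res_z\;\Omega_\de\,(z+u)^a\prod_{i\in S}(z+\la_i)\prod_{j\in J}\big(\be+u(z+\vt_j)\big)\prod_{j\in J^*}(z+\vt_j),
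\end{equation}
where $J^*$ is the set of $j\le g$ with $j\notin J$ and $j,j+g\notin P$.

\begin{stm}{Proposition}\label{formula}
For every positive $\tau$ and every $\nu$,
\[\pi_\tau(\mu_\nu)=2^{1-\de-|S|}(-2)^{|P|}R_{\tau,\nu}.\]
\end{stm}

\begin{pf}
By \re{restr}, an element of $A$ vanishing on every $Z_{\tau'}$ is zero, because for each $S'$ the number $\de'$ takes infinitely many values. So it suffices to evaluate \re{segre} on $Z_{\tau'}$. We mark the classes of $Z_{\tau'}$ with primes. There $\be=z'^2$, $\vt_j=\theta_j'$ and $\al-\vt=\de'z'$, so
\[\Omega_\de=(z^2-\be)^{\de/2-1}\Big(\frac{z+z'}{z-z'}\Big)^{\de'/2}.\]
The line bundles $\bL^{-1}\bL'$ and $\bL^{-1}\bQ'$ have first Chern classes
\[\tfrac12\Big(-(\de\mp\de')\sigma+(z\mp z')+\sum_j(\xi_j\mp\xi_j')e_j\Big).\]
Passing from $\bE$ to $\bE_S$ divides the Euler class of the direct image by the classes $c_1(\bL^{-1}\otimes\bE|_{p_i}/\bE_i)=\frac12(z+\la_i)$ for $i\in S$. Hence \re{grr} gives
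\[
\frac1{e(K_\tau(1))}=2^{2-2g-\de-|S|}\;\Omega_\de\prod_{i\in S}(z+\la_i)\prod_{j=1}^g(z^2-\be)\,e^{X_j},
\]
where
\[
X_j=\frac{z(\theta_j+\theta_j')-z'b_j}{z^2-\be},\qquad b_j=\xi_j\xi'_{j+g}+\xi_j'\xi_{j+g}.
\]
Now $b_j^2=-2\theta_j\theta_j'$ and $b_j\theta_j=b_j\theta_j'=0$. Therefore
\[(z^2-\be)\,e^{X_j}=z^2-\be+z(\theta_j+\theta_j')-z'b_j+\theta_j\theta_j'.\]
Multiply this by the $j$th factor of $\mu_\nu$ and take the coefficient of $\theta_j$. The four cases give
\[
1\mapsto z+\theta_j',\qquad
\xi_j\mapsto z'\xi_j',\qquad
\xi_{j+g}\mapsto z'\xi'_{j+g},\qquad
z+u-\theta_j\mapsto\be+u(z+\theta_j').
\]
Since $z'\xi_j'=-2\psi_j$, these are the factors of \re{Rres}, apart from $(-2)^{|P|}$. Finally, $\bL^{-1}\bQ=\bL^{-2}\Xi$. So $z=2h$, whence $\Res_h=\frac12\Res_z$, and $\int_{\Jac C}\theta_1\cdots\theta_g=4^g$. This accounts for the power of 2.
\end{pf}

\section{Proof that the relations are complete}\label{complete}

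Let $\M_\tau$, $\M_{\le\tau}$ and $\M_{<\tau}$ be the inverse images of the corresponding substacks of $\B$. The class $e_\tau$ is monic in $z$. So it is not a zero-divisor in $H^*(Z_\tau)$, nor, by \re{eta}, in $H^*_T(F_\tau)$.

\begin{stm}{Lemma}\label{thom}
The restriction $H^*_T(\M_{\le\tau},\M_{<\tau})\to H^*_T(F_\tau)$ is injective, with image $e_\tau H^*_T(F_\tau)$.
\end{stm}

\begin{pf}
If $m_\tau<0$ both groups are zero, so suppose $m_\tau\ge0$. By \re{heights}, every point of $\M_\tau$ is stable. By excision we may therefore replace $\M_{\le\tau}$ by its stable locus. Let $Y$ be the moduli space of that locus and $Y^0$ the image of $F_\tau$. Replacing $\cL$ by $\cL(D)$, for a large effective divisor $D$ disjoint from the $p_i$, embeds $Y$ as a closed invariant subvariety of a smooth variety of the same kind, by \re{moduli}.

We find the limits of $(E,t\phi)$. First let $t\to0$. If $E\in\B^{ss}$, the limit in the semistable moduli space is the class of $(E,0)$. If $E\in\B_{\tau'}$, with destabilizing subbundle $L$ and quotient $Q$, then rescaling $L$ by $t$ shows that the limit is $(L\oplus Q,s)\in F_{\tau'}$, where $s$ is the map $L\to Q\cL$ induced by $\phi$. The moduli space is separated, so limits are unique. It follows that the fixed points in $Y$ form finitely many disjoint closed sets, namely the locus $\phi=0$ and the images of the $F_{\tau'}$. In the ambient smooth variety the image of $F_\tau$ is connected, hence a component, and it meets $Y$ in $Y^0$. It also follows that $Y^+$ is the image of $\M_\tau$, which is closed.

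Next suppose that the limit as $t\to\infty$ exists and lies in $Y^0$. The coefficients of the characteristic polynomial of $t\phi$ stay bounded, so $\phi$ is nilpotent; and $\phi\ne0$. Its kernel $Q$ is an invariant line subbundle, so it has negative height. Put $L=E/Q$ and $S'=\{i:E_i\ne Q|_{p_i}\}$. Then $\phi$ comes from a nonzero section $s$ of $L^{-1}Q\cL(-S')$, and rescaling $L$ by $t$ shows that the limit is $(L\oplus Q,s)$. So $(L,Q,s)\in F_\tau$. The bundle $E$, with its lines $E_i$, is determined by an extension class in $H^1(L^{-1}Q(-S))$. Conversely, every such class gives a stable Higgs bundle with this limit.

Let $D_\tau\to F_\tau$ be the vector bundle of these extension classes. We have shown that its moduli space maps bijectively onto $Y^-$. In the ambient smooth variety the corresponding set is smooth \cite{bb}, so there the bijection is an isomorphism by Zariski's main theorem. By restriction it is a homeomorphism onto $Y^-$ in general.

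Theorem \re{braden} now applies. The stack of stable points is a gerbe over $Y$ with constant band. So the Leray spectral sequences of this gerbe and of the Borel construction show that
\[H^*_T(\M_{\le\tau},\M_{<\tau})\to H^*_T(D_\tau,D_\tau\setminus F_\tau)\]
is an isomorphism. The vector bundle $D_\tau$ has equivariant Euler class $e_\tau$, and the lemma follows from the Thom isomorphism.
\end{pf}

\begin{stm}{Proposition}\label{rows}
The following diagram commutes and has exact rows:
\[
\begin{array}{ccccccccc}
0&\to&\bigoplus_\tau H^*(Z_\tau)[u]&\xrightarrow{\ \pi\ }&H^*(\B)[u]&\to&H^*(\B^{ss})[u]&\to&0\\[2pt]
&&\downarrow&&\downarrow&&\|\\[2pt]
0&\to&\bigoplus_\tau H^*_T(F_\tau)&\xrightarrow{\ \Psi\ }&H^*_T(\M)&\to&H^*(\B^{ss})[u]&\to&0.
\end{array}
\]
A class in $H^*_T(\M)$ which vanishes on $\B^{ss}$ and on every $F_\tau$ is zero.
\end{stm}

\begin{pf}
Commutativity is \re{key}. Every Higgs field on a bundle in $\B^{ss}$ is semistable. So the inverse image of $\B^{ss}$ contracts to the zero section, and has equivariant cohomology $H^*(\B^{ss})[u]$.

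Over $\M_{\le\tau}$, the map $\Psi_\tau$ takes values in $H^*_T(\M_{\le\tau},\M_{<\tau})$. Its composite with restriction to $F_\tau$ is multiplication by $e_\tau$, by \re{fibre}. So by \re{thom} it is an isomorphism onto this relative group. The injection of \re{thom} factors through $H^*_T(\M_{\le\tau})$, so the long exact sequence of the pair breaks into short exact sequences
\[0\to H^*_T(F_\tau)\xrightarrow{\Psi_\tau}H^*_T(\M_{\le\tau})\to H^*_T(\M_{<\tau})\to0.\]
Exactness of the bottom row and the last assertion follow by induction on $\tau$. The top row is proved in the same way, with the Thom isomorphism for $\B_\tau\subset\B_{\le\tau}$ in place of \re{thom}. In each degree only finitely many $\tau$ contribute.
\end{pf}

\begin{pf}[ of \re{main}]
By the snake lemma, the left and middle vertical maps in \re{rows} have isomorphic kernels and cokernels. By \re{basis}, \re{local} and \re{eta}, the kernel of $H^*(Z_\tau)[u]\to H^*_T(F_\tau)$ has the $\Q[u]$-basis $\{\mu_\nu:|\nu|>m_\tau\}$, and $V_\tau[u]$ is a complement to the image. Applying \re{formula} gives the stated basis of relations. Moreover,
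\begin{equation}\label{split}
H^*_T(\M)=\operatorname{im}A[u]\;\oplus\;\bigoplus_\tau\Psi_\tau(V_\tau[u]).
\end{equation}
The group $\Sigma$ fixes the generators of $A$ and commutes with $\Psi_\tau$. So the first summand is the invariant part.

The bottom row of \re{rows} shows that $H^*_T(\M)$ is free over $\Q[u]$. Hence $H^*(\M)=H^*_T(\M)/(u)$ by the Gysin sequence of $\M\to\M/T$. The invariant part is also free, so the kernel of $A[u]\to H^*_T(\M)$ is a direct summand over $\Q[u]$. This gives the last statement.
\end{pf}

\begin{pf}[ of \re{gamma}]
Theorem \re{main} holds for every symplectic basis, so the ideal of relations is preserved by $\Gamma$. Now
\[A=\bigoplus_k\Lambda^k_0(\psi)\otimes\Q[\al,\be,\ga]/(\ga^{g-k+1}),\]
and the $\Lambda^k_0$ are distinct absolutely irreducible representations. So it suffices to decide when $\psi_1\cdots\psi_k\,f(\al,\be,\ga,u)$ is a relation.

The module $A[u]$ is the direct sum over $P$ of the modules $\psi_P\,\Q[\al,\be,\ga_1,\dots,\ga_g,u]$. Thus only the $R_{\tau,\nu}$ with $P=\{1,\dots,k\}$ are relevant. By \re{R}, these are $\psi_1\cdots\psi_k$ times the relations with $P=\emptyset$ for genus $g-k$ and degree $\ell-k$. We may therefore assume $k=0$. The polynomials in $\ga$ are exactly the symmetric polynomials in the $\ga_j$. So the relations among $\al,\be,\ga,u$ are spanned, modulo $\ga^{g+1}$, by the sums of the $R_{\tau,(a,\emptyset,J)}$ over $|J|=s$. These sums are \re{Rsym}.
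\end{pf}

\section{The cohomology not fixed by \boldmath$\Sigma$}\label{sigma}

Put $[\omega]=\Psi_\tau(\omega)$. By \re{key} and \re{formula}, this agrees with \re{point} for $\omega=\eta^m$. The additive statement of \re{variant} is \re{split}. The products will be read off from the following lemma.

\begin{stm}{Lemma}\label{res}
Let $m=m_\tau$.
\begin{itemize}
\item[\textup{(a)}] If $\omega\in V_\tau$, then $[\omega]$ restricts to $(-u)^{c_\tau+k}\,\iota^k\omega/k!$ on $F_{(\de+2k,S)}$ for each $k\ge0$. It restricts to zero on every other $F_{\tau'}$.
\item[\textup{(b)}] If $\omega\in H^{2m}(\bar F_\tau)$, then $[\omega]$ restricts to $(-u)^{c_\tau}\omega$ on $F_\tau$. It restricts to zero on every other $F_{\tau'}$.
\end{itemize}
\end{stm}

\begin{pf}
We use \re{fibre}. At a point $(L',D'')$ of $\bar F_{\tau'}$ and a point $D'$ of the fibre, $q$ takes the value
\[\big(L'(-D'),\;D''+2D'+S'-S\big)\in\bar F_\tau.\]
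Suppose $S'\ne S$, and choose $i$ lying in just one of these sets. The divisor above always contains $p_i$. So $q$ factors through the inverse image of $p_i+C_{m-1}$. That variety has dimension $m-1$, and its non-invariant cohomology lies in degree $m-1$ as in \re{local}. Hence $q^*\omega=0$ in both cases.

Suppose $S'=S$. The fibre is $C_k$, and is empty if $k<0$. In case (a), $q^*\omega$ is a non-invariant class of degree $m=m_{\tau'}+2k$ on $\bar F_{\tau'}\times C_k$. It therefore lies in $V_{\tau'}\otimes H^{2k}(C_k)$, and is killed by all classes of positive degree on $C_{m_{\tau'}}\times C_k$. Modulo such classes $e(\mathbf N)=(-u)^{c_\tau+k}$, by \re{eta}. Since $C^k\to C_k$ has degree $k!$, we have $\int_{C_k}q^*\omega=\iota^k\omega/k!$. This proves (a). In case (b), $\bar F_{\tau'}\times C_k$ has dimension $m-k$. So $q^*\omega=0$ if $k>0$, while $e_\tau\omega=(-u)^{c_\tau}\omega$ if $k=0$.
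\end{pf}

\begin{pf}[ of \re{variant}]
All the classes $[\omega]$ vanish on $\B^{ss}$. By \re{rows}, it suffices to check each formula on every $F_{\tau''}$. By \re{res}, only the types $\tau''=(\de+2k,S)$ matter.

The classes $\eta$ and $\xi_j$ kill $V_{\tau''}$, since it lies in a single degree. So by \re{restr} and \re{eta}, the classes $\al,\be,\psi_j$ act on $V_{\tau''}$ as $-(\de+2k)u$, $u^2$ and $0$, and $\la_i$ acts as $-u$ or $u$. This gives the formulas for $\be$, $\psi_j$ and $\la_i$. For $\al$, note that $c_{(\de+2,S)}=c_\tau+2$. Hence $[\iota\omega]$ restricts to $-ku$ times the restriction of $[\omega]$, as required.

If $S\ne S'$, then on each $F_{\tau''}$ one of $[\omega]$ and $[\omega']$ vanishes. If $S=S'$ and $\de''=\de+2k=\de'+2k'$, their product restricts to
\[(-u)^{c_\tau+c_{\tau'}+k+k'}\;\iota^k\omega\cup\iota^{k'}\omega'/(k!\,k'!).\]
Since $c_{\tau''}=c_\tau+2k=c_{\tau'}+2k'$, the exponent equals $c_{\tau''}+(c_\tau+c_{\tau'})/2$. The formula now follows from \re{res}(b).
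\end{pf}

\section{The \boldmath$\rho$-classes and their equivariant extensions}\label{rho}

In this section $N=0$. For $r,s,t\ge0$ and $c\ge s$, define as in \cite{ht}
\[\rho^c_{r,s,t}=\sum_{i=0}^{\min(r,s)}(c-i)!\,\frac{\al^{r-i}}{(r-i)!}\,\frac{\be^{s-i}}{(s-i)!}\,\frac{(2\ga)^{t+i}}{i!}.\]
Suppose $d$ is odd and $\cL=K_C(np)$ with $n\ge0$. The theorem of Hausel and Thaddeus then says that the relations among $\al,\be,\ga$ in $H^*(\M)$ are generated by $\ga^{g+1}$ and those $\rho^c_{r,s,t}$ with
\begin{equation}\label{range}
c=r+3s+2t-\ell,\qquad r+3s+3t\ge\ell+g,\qquad r+2s+2t\ge\ell.
\end{equation}

Let $\ep\in\{1,2\}$ have the parity of $d$, and let $\Theta=\Q[\vt_1,\dots,\vt_g]/(\vt_j^2)$. For $f\in\Theta[z,\be^{\pm1},u]$ put
\[\langle f\rangle=\Res_z\Omega_\ep f.\]
This map is injective, since it is linear over $\Theta[\be^{\pm1},u]$ and $\langle z^r\rangle$ has leading term $\al^{r+\ep-1}/(r+\ep-1)!$ with respect to $\al$. By \re{Rres}, the basis relations with $P=\emptyset$ are the $\langle f_{k,a,J}\rangle$, where
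\begin{equation}\label{fkaj}
f_{k,a,J}=(z^2-\be)^k(z+u)^a\prod_{j\in J}\big(\be+u(z+\vt_j)\big)\prod_{j\notin J}(z+\vt_j)
\end{equation}
and $2k+a+2|J|\ge\ell+1-\ep$.

Introduce variables $x,y,v$, and put
\begin{gather*}
b=\be+2uz+u^2,\qquad\zeta=x(1-y)-v,\\
B_0=\be+uz+\zeta u(z^2-\be),\qquad B_1=u+\zeta(\be+uz).
\end{gather*}

\begin{stm}{Theorem}\label{extension}
Let $d$ be odd, and suppose that $\rho^c_{r,s,t}$ is a relation in $H^*(\M)$, as it is in the range \re{range} of \textup{\cite{ht}}. Then
\[
(c-s)!\,t!\;\bigg\langle\Coeff_{x^ry^sv^t}\;
\frac{b^{\,s+t-g}\,\sum_{i=0}^gB_0^{\,g-i}(B_1\vt)^i/i!}
{(1-y)^{c-s+1}\big(\cosh x\sqrt b-(z+u)\sinh(x\sqrt b)/\sqrt b\,\big)}\bigg\rangle
\]
is a polynomial in $\al,\be,\ga,u$ which vanishes in $H^*_T(\M)$ and equals $\rho^c_{r,s,t}$ at $u=0$. The coefficient inside the brackets is a polynomial in $z$.
\end{stm}

\begin{pf}
Since $2\ga=-\be\vt$, the binomial series gives
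\[\rho^c_{r,s,t}=(c-s)!\,t!\,\Coeff_{x^ry^sv^t}\frac{\be^{s+t}\,e^{x(\al-\vt)}\,e^{\zeta\vt}}{(1-y)^{c-s+1}}.\]
For a formal variable $X$, the definition of $\Omega_1$ gives
\[\Big\langle\frac1{1-Xz}\Big\rangle=(1-\be X^2)^{-1/2}\exp\Big((\al-\vt)\frac{\operatorname{artanh}(X\sqrt\be)}{\sqrt\be}\Big).\]
Substituting $X=\tanh(x\sqrt\be)/\sqrt\be$, we conclude that $\rho^c_{r,s,t}=\langle f\rangle$, where
\[f=(c-s)!\,t!\,\Coeff_{x^ry^sv^t}\frac{\be^{s+t}\,e^{\zeta\vt}}{(1-y)^{c-s+1}\big(\cosh x\sqrt\be-z\sinh(x\sqrt\be)/\sqrt\be\,\big)}.\]
By \re{main} and the injectivity of $\langle\ \rangle$, this $f$ is a rational linear combination of the polynomials \re{fkaj} evaluated at $u=0$.

The ring $\Theta[z,\be^{\pm1}]$ is free over $\Q[z,\be^{\pm1}]$, with basis $\be^{|J|}\prod_{j\notin J}(z+\vt_j)$. Define a map $\Phi$ from it to $\Theta\otimes\Q(z,\be,u)$ by sending this basis element to $f_{0,0,J}$, and by substituting $z\mapsto z+u$ and $\be\mapsto b$ in the coefficients. The substitution fixes $z^2-\be$. So $\Phi$ takes $f_{k,a,J}|_{u=0}$ to $f_{k,a,J}$. Hence $\Phi f$ is a polynomial, and $\langle\Phi f\rangle$ is an equivariant relation extending $\rho^c_{r,s,t}$.

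To compute $\Phi f$, write $e^{\zeta\vt}$ as the product of the factors
\[1+\zeta\vt_j=\frac{1-\zeta z}{\be}\cdot\be+\zeta\cdot(z+\vt_j).\]
The map $\Phi$ replaces each of them by
\[\frac{1-\zeta(z+u)}{b}\big(\be+u(z+\vt_j)\big)+\zeta(z+\vt_j)=\frac{B_0+B_1\vt_j}{b}.\]
Taking the product over $j$ gives the stated formula. It is symmetric in the $\ga_j$, so it is a polynomial in $\al,\be,\ga,u$.
\end{pf}

In ordinary cohomology the relations can be simplified, for both parities at once. The proof of the next result does not use the theorem of \cite{ht}. For odd $d$ it gives another description of their ideal, in which only $c=g$ and $t=0$ occur.

\begin{stm}{Theorem}\label{ordinary}
Let $\ell\ge2g-2$. The kernel of $\Q[\al,\be,\ga]/(\ga^{g+1})\to H^*(\M)$ has as a basis the classes $\be^k\rho^g_{r,s,0}$ with $r,k\ge0$, $0\le s\le g$,
\[r+s\ge g+\ep-1\qquad\text{and}\qquad r+3s+2k\ge\ell+g.\]
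\end{stm}

\begin{pf}
Let $\hat M$ be the space of sums $\sum_Jf_J\prod_{j\notin J}(z+\vt_j)$, where $f_J$ is a Laurent series in $1/z$ over $\Q[\be]$, all of whose monomials $z^a\be^k$ satisfy $k\ge|J|$ and $a+2k\ge\ell+1-\ep$. Let $M\subset\hat M$ consist of the polynomials in $z$. Then $M$ is the span of the polynomials \re{fkaj} at $u=0$, so the ordinary relations with $P=\emptyset$ form the space $\langle M\rangle$.

For $f\in M$ put $\{f\}=\Res_we^{(\al-\vt)/w}w^{\ep-2}f(w)$. We claim that $\{M\}=\langle M\rangle$. Both maps are injective and homogeneous of the same degree, and $M$ is finite-dimensional in each degree. So it suffices to show that $\{M\}\subset\langle M\rangle$.

Substitute $1/w=\sum_{k\ge0}\be^k/\big((2k+1)z^{2k+1}\big)$. This gives $\{f\}=\Res_z\Omega_\ep\tilde f$, where
\[\tilde f=f(w)\cdot w^{\ep-2}\frac{dw}{dz}(z^2-\be)^{1-\ep/2}.\]
The second factor is a power series in $\be/z^2$, and so is $w/z$. Moreover $w+\vt_j$ differs from $z+\vt_j$ by $\be/z$ times such a series. Hence $\tilde f\in\hat M$.

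Let $\tilde f_-$ be the part of $\tilde f$ involving negative powers of $z$, when it is expanded in monomials in $z$, $\be$ and the $\vt_j$. Only powers $z^a$ with $a\le-\ep$ occur, since for $\ep=2$ the series $\tilde f$ is a derivative. As $\Omega_\ep=O(z^{\ep-2})$, we get $\Res_z\Omega_\ep\tilde f_-=0$. Every monomial of $\tilde f$ containing $z^a\be^k$ has $a+2k\ge\ell+1-\ep$. In $\tilde f_-$ this forces $2k\ge\ell+1\ge2g-1$, so $k\ge g$. Writing $\vt_j=(z+\vt_j)-z$, we see that $\tilde f_-\in\hat M$. Thus $\tilde f-\tilde f_-\in M$, and $\{f\}=\langle\tilde f-\tilde f_-\rangle$. This proves the claim.

The symmetric elements of $M$ have the basis $z^a\be^{k+s}\sum_{|J|=s}\prod_{j\notin J}(z+\vt_j)$, with $a,k\ge0$ and $a+2k+2s\ge\ell+1-\ep$. Applying $\{\ \}$ to this element gives
\[\be^k\Res_w\;e^{\al/w}\,w^{\ep-2+a+g-s}\sum_{|J|=s}\prod_{j\in J}(\be+2\ga_j/w)=\frac{\be^k\rho^g_{r,s,0}}{(g-s)!},\]
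where $r=\ep-1+a+g-s$. The inequalities on $a$ become those stated.
\end{pf}

Every relation listed for $\ep=2$ is also listed for $\ep=1$. Applying this to each summand of \re{gamma}, we obtain the following.

\begin{stm}{Corollary}
For $\ell\ge2g-2$, there is a surjective ring homomorphism from $H^*(\M)^\Sigma$ in even degree to $H^*(\M)^\Sigma$ in odd degree, which takes $\al,\be,\psi_j$ to the classes of the same names.
\end{stm}

\section{Integer coefficients}\label{integer}

Now let the determinant vary, and allow any $N$. The ring $H^*(\B';\Z)$ is torsion-free, with explicit generators \cite[\S2]{ab}; the marked points only add projective line bundles. Define $Z_\tau$, $F_\tau$, $K_\tau$ and $\pi_\tau$ as before, omitting the condition on the determinant. Write
\[c_1(\bL)=\tfrac12(d+\de)\sigma+y+\sum_j\chi_je_j.\]

\begin{stm}{Theorem}\label{integral}
The map $H^*(\B';\Z)[u]\to H^*_T(\cH;\Z)$ is surjective. Its kernel is the free $\Z[u]$-module with basis
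\[\{\pi_\tau(y^k\chi_I\,\mu_\nu)\;:\;\tau\text{ positive},\ k\ge0,\ I\subset\{1,\dots,2g\},\ |\nu|>m_\tau\}.\]
Moreover $H^*_T(\cH;\Z)$ is free over $\Z[u]$, and $H^*(\cH;\Z)=H^*_T(\cH;\Z)/(u)$.
\end{stm}

These relations are explicit. Write $c_1(\bE)=d\sigma+a_0+\sum a_je_j$. Then they are given by \re{segre}, with the substitutions $y=-h$, $\eta=a_0+2h+u$ and $\xi_j=a_j-2\chi_j$. Thus each is an integral combination of K\"unneth components of the Chern classes $c_i(-K_\tau)$, with coefficients polynomial in $u$ and the $a_j$.

\begin{pf}
Let $\Pic$ denote the relevant component of the stack of line bundles. The map $(L,Q)\mapsto(L,L^{-1}Q)$ identifies $Z_\tau$ with $\Pic\times\Pic$. A point of $F_\tau/T$ is determined by $L$, the divisor of $s$, and a $T$-torsor, so $F_\tau/T=\Pic\times C_{m_\tau}\times BT$. Hence, over $\Z$ or any field,
\[H^*(Z_\tau)=\Lambda(\chi,\xi)[y,z],\qquad H^*_T(F_\tau)=\Lambda(\chi)[y]\otimes H^*(C_{m_\tau})[u],\]
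and $z$ restricts to $\eta-u$. In both rings $e_\tau$ is not a zero-divisor.

The arguments of \S\ref{push}, \re{thom} and \re{rows} use the determinant and the coefficients only through this last property. So \re{rows} holds for $\B'$ and $\cH$, over $\Z$ and over every field. By \re{basis} its left vertical map is surjective over $\Z$, and the kernel has the basis $y^k\chi_I\mu_\nu$ with $|\nu|>m_\tau$. The snake lemma gives the first two statements.

For a prime $p$, reduction mod $p$ is surjective on the cohomology of $\B'$, since that is torsion-free. By the top row of \re{rows} over $\mathbb F_p$, it is also surjective on the cohomology of the semistable locus of $\B'$. That locus therefore has no $p$-torsion. The bottom row now exhibits $H^*_T(\cH;\Z)$ as an extension of free $\Z[u]$-modules, and the Gysin sequence gives the last statement.
\end{pf}

When $N=0$ and $d$ is odd, $\cH$ is the product of its moduli space with $B\C^\times$. The integral cohomology ring of the moduli space is then obtained by adding one linear relation. This is the first Chern class of $\det R\pr_*\bE\otimes(\det\bE|_p)^{j}$, where $j$ is chosen so that scalars act with weight $d+2-2g+2j=1$.

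\section{Relationship with other papers}\label{tie}

Much of the additive content of \re{rows} is known. The Betti numbers were found by Hitchin \cite{hit} in odd degree, by Boden and Yokogawa \cite{by} in the parabolic case, and by Daskalopoulos, Weitsman, Wentworth and Wilkin \cite{dwww} for the stack in even degree. Generation by universal classes is proved in various cases in \cite{htgen,mark,dwww,ll}, and integral generators are due to Markman \cite{markint}. The contribution of the present paper is the relations.

The use of the Harder--Narasimhan stratification to prove completeness is due to Kirwan \cite{kir}; see also Earl and Kirwan \cite{ek}. If $m_\tau<0$ for all positive $\tau$, our relations reduce to relations of Mumford type on the stack of semistable bundles. The series $G_1$ is Zagier's generating function \cite{zag}, and Hausel and Thaddeus used variants of it to construct some equivariant relations. The last section of \cite{ht} also announces two projects close to ours: a study by Hausel of the stratification by the type of the underlying bundle, and a study by Thaddeus of resolutions of the upward flows, aimed at the classes not fixed by $\Sigma$. Our correspondences $\M\times_\B\cP_\tau$ are in the spirit of the second.

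For odd degree and $\cL=K_C$, Chiarello, Hausel and Szenes \cite{chs} gave a residue formula for the equivariant intersection numbers. This determines the invariant ring implicitly, by duality. Engleman \cite{eng} identified the off-diagonal part of multiplication by $\al$, in the ordinary Morse--Bott complex, with the correspondence $(D,p)\mapsto D+2p$. He showed that it acts as a Lefschetz operator on the non-invariant classes. The term $2[\iota\omega]$ in \re{variant} agrees with his result, after allowing for the normalization of $\al$.

For $\cL=K_C(p_1+\dots+p_N)$, non-abelian Hodge theory turns our results into statements about character varieties. For instance, when $N=0$, $d=0$ and $g\ge2$, the ring $H^*(\M)$ is the $\mathrm{SL}(2,\C)$-equivariant cohomology of $\operatorname{Hom}(\pi_1C,\mathrm{SL}(2,\C))$ \cite{dww}. So \re{gamma}, \re{variant} and \re{ordinary} give a presentation of that ring. In genus one the analogous ring for $\mathrm{GL}(n,\C)$ has been computed integrally by Gritschacher \cite{gri}. Mellit \cite{mel} gives a description for the punctured sphere in terms of Hilbert schemes.

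Two things are not done here. For fixed determinant we have described only the rational cohomology ring. The method is also confined to rank 2, since it relies on the stratification by the type of $E$ agreeing with the stratification by limits under $T$.

\end{document}
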